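\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Large $B_d$-free subfamilies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(m,B_d\text{\rm -free})$ be the largest integer $r$ such that among any $m$ sets one can
find $r$ that contain no Boolean algebra of dimension $d$.
Bar\'at, F\"uredi, Kantor, Kim, and Patk\'os estimated this function for every $d$, and
confirmed the conjecture of Erd\H os and Shelah that its order is $m^{2/3}$ when $d=2$.
We give a short, self-contained proof of their theorem, in which one recurrence takes the place of
the hypergraph Tur\'an argument.
Our constants do not depend on $d$, and the bounds hold for every $m$.
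\end{abstract}

\section{Introduction, results}

How many members of an arbitrary family of $m$ sets can be kept if a given configuration must be
avoided? Moser asked this for three distinct sets one of which is the union of the other two.
After work of Erd\H os and Koml\'os~\cite{EK}, Erd\H os and Shelah~\cite{ES}, and others, his
question was settled by Fox, Lee, and Sudakov~\cite{FLS}.

Here the forbidden configuration is a \textit{Boolean algebra of dimension $d$}, that is, a family of
$2^d$ distinct sets that has an indexing $(B_I)_{I\subseteq[d]}$, where $[d]=\{1,\dots,d\}$, with
\[
 B_I\cup B_J=B_{I\cup J},\qquad B_I\cap B_J=B_{I\cap J}\qquad\text{for all } I,J\subseteq[d].
\]
A family containing none is \textit{$B_d$-free}.
We write $f_d(m)=f(m,B_d\text{\rm -free})$ for the largest $r$ such that every family of $m$ sets has a
$B_d$-free subfamily of size $r$. This function is nondecreasing in $m$, and a chain shows
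that $f_1(m)=1$.

Erd\H os and Shelah~\cite{ES} bounded $f_2(m)$ by $\frac32m^{2/3}$ and conjectured that this is the
right order of magnitude. Bar\'at, F\"uredi, Kantor, Kim, and Patk\'os \cite[Theorem~1.1]{BFKKP} proved the
conjecture and extended both bounds to all $d$. We prove their theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $m\ge1$ be integers, and put
\[
 e_d:=\frac{2^d-\lceil\log_2(d+2)\rceil}{2^d-1},\qquad e_d':=\frac{2^d-2}{2^d-1}.
\]
Then
\begin{equation}\label{eq:main}
 3\cdot2^{-7/3}\,m^{e_d}\le f_d(m)\le 8\,m^{e_d'}.
\end{equation}
For $d=2$ we have, more precisely,
\begin{equation}\label{eq:two}
 3\cdot2^{-7/3}\,m^{2/3}\le f_2(m)\le\frac32\,m^{2/3}.
\end{equation}
\end{theorem}

In~\cite{BFKKP}, which contains the only earlier proof known to us, the constants in (\ref{eq:main})
depend on $d$, and the first constant in (\ref{eq:two}) carries an $o(1)$ term.

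The main simplification concerns the upper bound. The proof in~\cite{BFKKP} translates a product of
chains of lengths $k,k^2,k^4,\dots$ into a $d$-partite hypergraph and proves a Tur\'an-type theorem for it.
That induction removes the \textit{longest} chain, and it needs a supersaturation step followed by a
double count of complete $(d-1)$-partite subhypergraphs.
In Section~\ref{sec:upper} we remove the \textit{shortest} chain instead. Then no configurations have to
be counted: two terms of inclusion--exclusion give a recurrence for $f_d$ itself, and the induction
starts at the trivial case $d=1$.

Products of chains were already used in~\cite{ES}. Intersecting two slices to lower the dimension is a
classical device, see Erd\H os~\cite{E}, and our recurrence is a density analogue of a lemma of
Cooper, Fenner, and Purewal \cite[Lemma~4.2]{CFP} on colored grids.

The two ideas behind the lower bound, binary coding and random deletion, are those of~\cite{BFKKP}.
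In Section~\ref{sec:lower} we only shorten the argument: one identity replaces the lemma on
generating subfamilies and its corollary, and one choice of the probability covers both
(\ref{eq:main}) and (\ref{eq:two}).

\section{Finding a large $B_d$-free subfamily}\label{sec:lower}

\begin{proof}[Proof of the lower bound in {\rm\bf Theorem~\ref{thm:main}}]
Let $\cF$ be a family of $m$ sets, and put $t:=\lceil\log_2(d+2)\rceil$. For $0\le j<t$, let $I_j$
consist of those $i\in[d]$ whose binary expansion contains the term $2^j$.

If $(B_I)$ is an indexed Boolean algebra of dimension $d$ in $\cF$, then $B_\emptyset$ and the sets
$A_i:=B_{\{i\}}\setminus B_\emptyset$ are pairwise disjoint, and
$B_I=B_\emptyset\cup\bigcup_{i\in I}A_i$. In terms of indicator functions this gives
\[
 \sum_{j=0}^{t-1}2^j\,\mathbf 1_{B_{I_j}}
 =(2^t-1)\,\mathbf 1_{B_\emptyset}+\sum_{i=1}^d i\,\mathbf 1_{A_i}.
\]
As $2^t-1>d$, the sets $B_\emptyset,A_1,\dots,A_d$ are level sets of the left side, so the
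$t$-tuple $(B_{I_0},\dots,B_{I_{t-1}})\in\cF^t$ determines every $B_I$. Each algebra has at least two
indexings (exchange the indices $1$ and $2$). Hence $\cF$ contains at most $m^t/2$ Boolean algebras of
dimension $d$.

Keep the members of $\cF$ independently with probability $p:=(2m^{t-1})^{-1/(2^d-1)}$, and then discard
one member of each algebra that survived. What is left is $B_d$-free, and its expected size is at least
\[
 pm-p^{2^d}\,\frac{m^t}2=\frac34\,pm=\frac34\cdot2^{-1/(2^d-1)}\,m^{e_d}
 \ge3\cdot2^{-7/3}\,m^{e_d}.\qedhere
\]
\end{proof}

\section{Upper bound using a recurrence}\label{sec:upper}

Both upper bounds come from the next inequality.

\begin{lemma}\label{lem:rec}
If $d\ge2$ and $k,m,n$ are positive integers with $m\le kn$, then
\[
 f_d(m)\le n+\binom k2f_{d-1}(n).
\]
\end{lemma}

\begin{proof}
Take a family $\cH$ of $n$ sets whose $B_{d-1}$-free subfamilies have size at most $f_{d-1}(n)$.
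We may assume that its members are disjoint from $[k]$. Let $\cF$ consist of any $m$ of the $kn$ sets
$H\cup[i]$ with $H\in\cH$ and $1\le i\le k$. Given a $B_d$-free $\cG\subseteq\cF$, put
$\cG_i:=\{H\in\cH:H\cup[i]\in\cG\}$.

For $i<j$ the family $\cG_i\cap\cG_j$ is $B_{d-1}$-free, since an algebra
$(H_I)_{I\subseteq[d-1]}$ in it would give the $d$-dimensional algebra
$B_I:=H_I\cup[i]$, $B_{I\cup\{d\}}:=H_I\cup[j]$ in $\cG$. Therefore
\[
 |\cG|=\sum_i|\cG_i|\le\Bigl|\bigcup_i\cG_i\Bigr|+\sum_{i<j}|\cG_i\cap\cG_j|
 \le n+\binom k2f_{d-1}(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in {\rm\bf Theorem~\ref{thm:main}}]
We claim that for all positive integers $d,k,m$,
\begin{equation}\label{eq:ind}
 f_d(m)\le 2m/k\qquad\text{whenever $k^{2^d-1}$ divides $m$.}
\end{equation}
This is clear for $d=1$. For $d\ge2$ the integer $n:=m/k$ is divisible by $(k^2)^{2^{d-1}-1}$, so
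Lemma~\ref{lem:rec} and induction give
\[
 f_d(m)\le n+\frac{k^2}2\cdot\frac{2n}{k^2}=2n.
\]

Now let $m$ be arbitrary, and put $x:=m^{1/(2^d-1)}$ and $k:=\lfloor x\rfloor\ge x/2$. Some multiple of
$k^{2^d-1}$ lies between $m$ and $2m$, so (\ref{eq:ind}) and monotonicity yield
$f_d(m)\le4m/k\le8m/x=8m^{e_d'}$.

For the constant in (\ref{eq:two}), let $k$ instead be an integer nearest to $x=m^{1/3}$. Then
$(x-k)^2\le\frac14$ and $x/k\le\frac32$. Apply Lemma~\ref{lem:rec} with
$n:=\lceil m/k\rceil\le\frac{m+k-1}k\le\frac mk+\frac{k-1}2$ to get
\[
 f_2(m)\le\frac{x^3}k+\frac{k^2-1}2
 =\frac32x^2+(x-k)^2\Bigl(\frac xk+\frac12\Bigr)-\frac12\le\frac32x^2.\qedhere
\]
\end{proof}

\section{Concluding remarks, problems}

Nothing is lost by avoiding hypergraphs. The induction proves (\ref{eq:ind}) with $2$ replaced
by $\gamma_d$, where $\gamma_1=1$ and $\gamma_d=1+\gamma_{d-1}/2$. This is $\gamma_d=2-2^{1-d}$, the
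constant of the Tur\'an-type estimate in \cite[Theorem~3.1]{BFKKP}.

For $d\ge3$ the gap between $e_d$ and $e_d'$ remains. One could try to narrow it by improving the count in
Section~\ref{sec:lower}, and Conjecture~5.1 of~\cite{BFKKP} proposes that no family of $2^n$ sets has more
$d$-dimensional Boolean algebras than $2^{[n]}$. A union of layers, similar to an example of Kane and
Tao~\cite{KT}, shows that this fails for every odd $d\ge3$.

Indeed, fix such a $d$, put $q:=d+2$, and let $s\to\infty$. Let $\cF$ consist of the subsets of $[qs]$ of
size divisible by $s$. Splitting $[qs]$ into $q$ blocks of size $s$, namely
$B_\emptyset,A_1,\dots,A_d$ and an unused block, we find at least
$(qs)!/(d!\,(s!)^q)=q^{qs-o(s)}$ algebras in $\cF$. Since $q$ is odd, $|\cF|\le(q+1)2^{hqs}$, where $h<1$
is the binary entropy of $(q-1)/(2q)$. Thus $\cF$ extends to a family of $2^n$ sets with
$n\le hqs+O(1)$, whereas $2^{[n]}$ contains at most $q^n\le q^{hqs+O(1)}$ algebras.
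It would be interesting to know the true exponent in this counting problem.

\end{document}
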